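\documentclass[10pt, a4paper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gt}{g_4^{\mathrm{top}}}
\newcommand{\gz}{g_{\Z}}
\newcommand{\gc}{g_{\Z}^{\mathrm{c}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{A note on twisted doubles and the concordance $\Z$-genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

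\begin{abstract}
We give a short proof of the theorem of Miller and Park that topologically slice knots can have arbitrarily large concordance $\Z$-genus. If the correction terms of the 2-fold branched cover of a knot have a unique maximum, then no concordance can reduce the number of generators of the first homology of that cover. This condition is preserved by connected sum, and it holds for a topologically slice sum of two twisted Whitehead doubles.
\end{abstract}
\maketitle

\section{Introduction}

For a knot $K$ in $S^3$, consider the oriented locally flat surfaces in $B^4$ that are bounded by $K$ and whose complement has infinite cyclic fundamental group. The least genus of such a surface is the \emph{$\Z$-genus} $\gz(K)$. By Freedman's work it vanishes exactly when $K$ has trivial Alexander polynomial~\cite{Fre82, FQ90}, and Feller and Lewark showed that in general it is determined by the Seifert form~\cite{FL18, FL24}. Minimizing over a smooth concordance class gives the \emph{concordance $\Z$-genus} $\gc(K)$. It lies between the topological 4-ball genus and the $\Z$-genus:
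\[\gt(K)\leq \gc(K)\leq \gz(K).\]

The first topologically slice knots with $\gc>0$ were found by Hedden, Livingston, and Ruberman~\cite{HLR12}. Miller and Park then proved the following theorem, of which we give a simpler proof.

\begin{theorem}[{\cite[Theorem 1.1]{MP24}}]\label{thm:main}
There is a topologically slice knot $K_*$ of smooth $4$-ball genus one such that $\gc(\#^nK_*)\geq n$ for every $n\geq 1$. In particular, $\gc$ is unbounded on topologically slice knots.
\end{theorem}

The argument runs as follows. Call a rational homology sphere \emph{peaked} if its largest Heegaard Floer correction term occurs in only one Spin$^c$ structure. We show that if the 2-fold branched cover $\Sigma_2(K)$ is peaked, then $H_1(\Sigma_2(K))$ can be generated by $2\gc(K)$ elements. Connected sums of peaked manifolds are peaked, so a single example suffices. The knot $K_*$ of Example~\ref{ex:knot} has as its cover a sum of two half-integer surgeries, each with first homology $\Z/7\Z$, and a table with seven columns shows that both are peaked.

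The overall strategy is that of~\cite{MP24}, which builds on~\cite{HLR12}: bound $\gz$ by the homology of the cover, and use correction terms whose differences have one sign, so that they cannot cancel in a connected sum. Two things are simpler here. First, Miller and Park control only the elements of order five in $(\Z/25\Z)^{2n}$, and need a counting argument for metabolizers of linking forms to produce such an element. We control every Spin$^c$ structure, so linking forms, metabolizers, and primary decompositions are not needed. Second, their knot is a sum of four cables, and their computation uses the $\nu^+$-equivalence between a sum of eight Whitehead doubles and $T_{2,17}$, which comes from~\cite{HKL16}. Our knot has two summands of genus one, and all we use about the knot Floer homology of the companion is that $\tau=1$.

Other parts of the proof also have precedents. Hedden, Kim, and Livingston~\cite{HKL16} formed topologically slice knots by adding a genus one satellite to its counterpart with trivial companions, as we do. Manolescu and Owens~\cite{MO07} studied the correction terms of covers of untwisted doubles by viewing them as half-integer surgeries. Aceto, Celoria, and Park~\cite{ACP20} obtained a conclusion like that of Lemma~\ref{lem:key} for certain sums of lens spaces, using Donaldson's theorem.

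\subsection*{Notation and conventions}
Concordances and cobordisms are smooth unless we say otherwise, and homology has integer coefficients unless others are shown. We write $U$ for the unknot, $K^r$ for the reverse of $K$, $-K$ for the reversed mirror image, $\#^nK$ for the sum of $n$ copies of $K$, and $S^3_{p/q}(K)$ for $p/q$ surgery on $K$. The smooth 4-ball genus is $g_4$. The framing of a curve on a Seifert surface is its linking number with its push-off.

\section{Proof of Theorem~\ref{thm:main}}

Let $r(G)$ be the least number of generators of a finite abelian group $G$. It does not increase on passing to a subgroup or a quotient. The following bound is due to Feller and Lewark \cite[Proposition 12]{FL18}, \cite{FL24}. We include a direct proof.

\begin{proposition}\label{prop:rank}
Every knot $J$ satisfies $r(H_1(\Sigma_2(J)))\leq 2\gz(J)$.
\end{proposition}

\begin{proof}
Let $F\subset B^4$ be a locally flat surface of genus $g$ bounded by $J$ with $\pi_1(B^4\smallsetminus F)\cong\Z$, and let $X$ be the 2-fold cover of $B^4$ branched over $F$. The fundamental group of the unbranched cover is generated by a meridian of the branch set, so $X$ is simply connected. Hence $H^2(X)$ is free and $H_3(X)\cong H^1(X,\partial X)=0$. Since $\chi(X)=2-\chi(F)=1+2g$, we get $H_2(X,\partial X)\cong H^2(X)\cong\Z^{2g}$. This group maps onto $H_1(\partial X)=H_1(\Sigma_2(J))$, because $H_1(X)=0$.
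\end{proof}

Ozsv\'ath and Szab\'o associate a correction term $d(Y,\s)\in\mathbb{Q}$ to each Spin$^c$ structure $\s$ on a rational homology sphere $Y$. We use the following properties \cite[Theorem 1.2, Proposition 4.2, and Theorem 4.3]{OS03a}. The correction term is additive under connected sum, changes sign when $Y$ is reversed, and is unchanged when $\s$ is conjugated. If $W$ is a rational homology cobordism from $Y$ to $Y'$, then $d(Y,\ft|_Y)=d(Y',\ft|_{Y'})$ for every Spin$^c$ structure $\ft$ on $W$.

\begin{definition}
A rational homology sphere $Y$ is \emph{peaked} if the function $\s\mapsto d(Y,\s)$ attains its maximum at exactly one Spin$^c$ structure.
\end{definition}

By additivity, a connected sum of peaked manifolds is peaked.

\begin{lemma}\label{lem:key}
Let $W$ be a $\Z/2\Z$-homology cobordism between $\Z/2\Z$-homology spheres $Y$ and $Y'$. If $Y$ is peaked, then $r(H_1(Y))\leq r(H_1(Y'))$.
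\end{lemma}

\begin{proof}
Since $H^2(W;\Z/2\Z)=0$, the manifold $W$ is spin, and so carries a self-conjugate Spin$^c$ structure $\ft$. The unique maximizer of $d(Y,\cdot)$ is also self-conjugate. As $H^2(Y)$ has odd order, $Y$ has only one self-conjugate Spin$^c$ structure, so the maximizer is $\ft|_Y$.

Let $\rho\colon H^2(W)\to H^2(Y)$ and $\rho'\colon H^2(W)\to H^2(Y')$ be the restriction maps. If $\rho'(a)=0$, then $\ft+a$ and $\ft$ agree on $Y'$, and therefore
\[d(Y,\ft|_Y+\rho(a))=d(Y',\ft|_{Y'})=d(Y,\ft|_Y).\]
Uniqueness of the maximizer forces $\rho(a)=0$. Thus $\Ker\rho'\subseteq\Ker\rho$.

It follows that the composite $H^2(W,Y')\to H^2(W)\to H^2(Y)$ is zero. Under Poincar\'e--Lefschetz duality this composite is, up to sign, the boundary map $H_2(W,Y)\to H_1(Y)$. Hence $H_1(Y)\to H_1(W)$ is injective. The functor $\Ext(-,\Z)$ takes injections to surjections, so by the universal coefficient theorem $\rho$ maps $\Ext(H_1(W),\Z)\subseteq H^2(W)$ onto $\Ext(H_1(Y),\Z)=H^2(Y)$.

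Therefore $H^2(Y)\cong H^2(W)/\Ker\rho$. This is a quotient of $H^2(W)/\Ker\rho'$, which is isomorphic to a subgroup of $H^2(Y')$. Poincar\'e duality on $Y$ and $Y'$ gives the inequality.
\end{proof}

\begin{corollary}\label{cor:obstruction}
If $\Sigma_2(K)$ is peaked, then $r(H_1(\Sigma_2(K)))\leq 2\gc(K)$.
\end{corollary}

\begin{proof}
Let $J$ be concordant to $K$. The 2-fold cover of $S^3\times[0,1]$ branched over a concordance is a $\Z/2\Z$-homology cobordism between the $\Z/2\Z$-homology spheres $\Sigma_2(K)$ and $\Sigma_2(J)$~\cite{CG86}. Lemma~\ref{lem:key} and Proposition~\ref{prop:rank} give $r(H_1(\Sigma_2(K)))\leq r(H_1(\Sigma_2(J)))\leq 2\gz(J)$.
\end{proof}

\begin{example}\label{ex:knot}
Plumb two unknotted annuli with framings $+1$ and $+2$, and tie a knot $C$ into the second without changing its framing. The result is a genus one surface $F(C)$. Its boundary $P(C)$ is a twisted Whitehead double of $C$, and $P(U)$ is the twist knot with five crossings. Let $D$ be the untwisted positive Whitehead double of the right-handed trefoil, and set
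\[K_*:=P(D)\,\#\,{-P(U)}.\]

The knot $D$ has trivial Alexander polynomial, so it is topologically slice~\cite{Fre82,FQ90}. Satellite operations preserve topological concordance. Hence $K_*$ is topologically concordant to the slice knot $P(U)\,\#\,{-P(U)}$, and is topologically slice.

The boundary sum of $F(D)$ with the reversed mirror image of $F(U)$ is a genus two Seifert surface for $K_*$. Its two summands contain unknotted cores with framings $+1$ and $-1$. Joining these by a band in the surface that crosses the summing sphere once gives a nonseparating unknot with framing $0$. Surgery on this curve along a disk in $B^4$ shows that $g_4(K_*)\leq 1$.

We find the branched cover by the algorithm of Akbulut and Kirby \cite[Section 2]{AK80}; see \cite[Section 2.1]{HKL16} for the same calculation with other framings. A plumbing of two annuli yields surgery on a Hopf link, in which an annulus with core $C$ and framing $m$ contributes a component with $C\#C^r$ tied in and with coefficient $2m$. So $\Sigma_2(P(C))$ is obtained by $4$ surgery on $C\#C^r$ and $2$ surgery on its meridian. A slam dunk turns this into $4-\frac12=\frac72$ surgery on $C\#C^r$. Consequently
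\begin{equation}\label{eq:cover}
\Sigma_2(K_*)\cong S^3_{7/2}(D\#D^r)\,\#\,{-S^3_{7/2}(U)}
\qquad\text{and}\qquad H_1(\Sigma_2(K_*))\cong(\Z/7\Z)^2.
\end{equation}
\end{example}

It remains to see that both summands in~\eqref{eq:cover} are peaked. Correction terms of surgeries on a knot $K$ are governed by a nonincreasing sequence of nonnegative integers $V_0(K), V_1(K),\dots$, introduced by Rasmussen~\cite{Ras03}. In the next statement, Spin$^c$ structures on $p/q$ surgery have their standard labels $0\leq i<p$.

\begin{proposition}[{\cite[Proposition 1.6 and Remark 2.10]{NW15}, \cite[Proposition 4.8]{OS03a}}]\label{prop:surgery}
Let $p>q>0$ be coprime, and let $r$ and $j$ be the remainders of $p$ and $i$ modulo $q$. For every knot $K$,
\begin{align*}
d(S^3_{p/q}(K),i)&=d(S^3_{p/q}(U),i)-2V_{k(i)}(K),
\quad\text{where } k(i)=\min\left\{\left\lfloor \tfrac{i}{q}\right\rfloor,\left\lfloor \tfrac{p+q-1-i}{q}\right\rfloor\right\},\\
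d(S^3_{p/q}(U),i)&=\frac{(2i+1-p-q)^2}{4pq}-\frac14-d(S^3_{q/r}(U),j).
\end{align*}
The last term is zero when $q=1$.\qed
\end{proposition}

Hom and Wu \cite[Propositions 2.3 and 2.4]{HW16} showed that $\nu^+(K):=\min\{k\geq 0\mid V_k(K)=0\}$ satisfies
\begin{equation}\label{eq:nu}
\tau(K)\leq\nu^+(K)\leq g_4(K).
\end{equation}
Here $\tau$ is the Ozsv\'ath--Szab\'o invariant, which is additive and independent of the orientation of the knot~\cite{OS03b}. The knot $D$ has Seifert genus one, and $\tau(D)=1$ by~\cite{Hed07}.

\begin{proposition}\label{prop:peaked}
The manifolds $-S^3_{7/2}(U)$ and $S^3_{7/2}(D\#D^r)$ are peaked.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:surgery} gives $d(S^3_2(U),j)=(-1)^j/4$, and then
\[d(S^3_{7/2}(U),i)=\frac{(i-4)^2}{14}-\frac{1+(-1)^i}{4}.\]
The values for $p/q=7/2$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
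i&0&1&2&3&4&5&6\\ \hline
14\,d(S^3_{7/2}(U),i)&9&9&-3&1&-7&1&-3\\
k(i)&0&0&1&1&2&1&1
\end{array}
\]
The correction terms of $S^3_{7/2}(U)$ have a unique minimum, at $i=4$, so $-S^3_{7/2}(U)$ is peaked.

The knot $D\#D^r$ has genus two and $\tau=2$, so $\nu^+(D\#D^r)=2$ by~\eqref{eq:nu}. That is, it has $V_0\geq V_1\geq 1$ and $V_2=0$. Since $k(i)=2$ only for $i=4$, we obtain
\[d(S^3_{7/2}(D\#D^r),4)=-\tfrac12
\qquad\text{and}\qquad
d(S^3_{7/2}(D\#D^r),i)\leq\tfrac{9}{14}-2<-\tfrac12\quad\text{for } i\neq 4.\qedhere\]
\end{proof}

The theorem now follows.

\begin{restated}
There is a topologically slice knot $K_*$ of smooth $4$-ball genus one such that $\gc(\#^nK_*)\geq n$ for every $n\geq 1$. In particular, $\gc$ is unbounded on topologically slice knots.
\end{restated}

\begin{proof}
The knot $K_*$ of Example~\ref{ex:knot} is topologically slice, and hence so is $\#^nK_*$. By~\eqref{eq:cover} and Proposition~\ref{prop:peaked}, the manifold $\Sigma_2(\#^nK_*)\cong\#^n\Sigma_2(K_*)$ is peaked and has first homology $(\Z/7\Z)^{2n}$. Corollary~\ref{cor:obstruction} gives $\gc(\#^nK_*)\geq n$. The case $n=1$ shows that $K_*$ is not smoothly slice. As $g_4(K_*)\leq1$, we conclude that $g_4(K_*)=1$.
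\end{proof}

\begin{remark}
The bound is exact for these knots. Each summand of $K_*$ is unknotted by changing a crossing in its clasp, and the two clasps have opposite signs. By \cite[Theorem 1.1]{FL24}, a knot that can be unknotted by changing $n$ positive and $n$ negative crossings has $\gz\leq n$. Hence $\gc(\#^nK_*)=\gz(\#^nK_*)=n$.
\end{remark}

\end{document}
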